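\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\A{\mathbb A}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\1{\mathbf 1}
\def\w{\omega}
\def\eps{\varepsilon}

\title{Minimax estimation of the law of a Markov environment\\ from one trajectory of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearest-neighbour walk in a random environment on $\mathbb Z$ is observed until it hits the site $n$. We determine the minimax rates at which the law of the environment can be estimated in the uniform norm, with no parametric assumption. The regime of the walk enters only through the Kesten--Kozlov--Spitzer exponent $\kappa\in[0,\infty)$, which acts as a degree of ill-posedness. For a Markov environment with a $\beta$-H\"older transition density, the rate is $(\log n/n)^{\beta/(2\beta+2\kappa+d)}$, with $d=2$ for the transition density and $d=1$ for the invariant density. For an i.i.d.\ environment we also find the rate for the distribution function, which has a phase transition: over Lipschitz or smoother classes it equals $n^{-1/2}$ if and only if $\kappa<1/2$. The estimators are explicit and adapt to the smoothness and to the regime, whether recurrent, sub-ballistic or ballistic. This answers questions of Diel and Lerasle and of Havet, Lerasle and Moulines.
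\end{abstract}

\section{Introduction}

A random walk in random environment (RWRE) describes motion in a disordered medium. On $\mathbb Z$, its recurrence and speed were determined by Solomon (1975) for independent environments and by Alili (1999) for ergodic ones. Kesten, Kozlov and Spitzer (1975) showed that the fluctuations of a transient walk are governed by one exponent $\kappa$, and Mayer-Wolf, Roitershtein and Zeitouni (2004) extended this to Markov environments.

The statistical problem is to recover the law of the medium from one path. It is motivated in part by DNA unzipping experiments (Baldazzi et al., 2006). Adelman and Enriquez (2004) showed that the moments of this law can be recovered. For parametric i.i.d.\ environments, maximum likelihood was then studied in the ballistic regime by Comets et al.\ (2014) and Falconnet, Loukianova and Matias (2014), in the sub-ballistic regime by Falconnet, Gloter and Loukianova (2014), and in the recurrent regime by Comets et al.\ (2016). Our starting point is the work of Andreoletti, Loukianova and Matias (2015). They allowed the environment to be a Markov chain, as DNA models require, and proved consistency and asymptotic normality of the maximum likelihood estimator for a ballistic walk in a parametric model.

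Without a parametric model, the results we know of are upper bounds for i.i.d.\ environments. Let the walk be observed until it hits $n$. For a $\gamma$-H\"older distribution function with $\gamma\le2$, Diel and Lerasle (2018) obtained the rate $(\log n/n)^{\gamma/(2\gamma+4\kappa)}$, and $\log n/\sqrt n$ in the recurrent case. They left open the optimal dependence on $\kappa$ and the case $\gamma>2$. For a $\beta$-H\"older density with $\beta\le2$, Havet, Lerasle and Moulines (2019) obtained $(\log n/n)^{\beta/(2\beta+4\kappa+4)}$ in the transient case. They asked whether one estimator can achieve this and also reach, in the recurrent case, the rate available when the environment is observed directly.

We solve the nonparametric problem, with matching upper and lower bounds, for every smoothness and every $\kappa\in[0,\infty)$. The value $\kappa=0$ stands for recurrence. Theorem~\ref{th:markov} gives the minimax rates for the transition density and the invariant density of a Markov environment. Theorems~\ref{th:dens} and~\ref{th:cdf} treat i.i.d.\ environments, without uniform ellipticity, and answer the questions above. In every transient regime, both earlier rates turn out to be suboptimal by a power of $n$.

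The exponents we find for densities are those of deconvolution with a noise whose characteristic function decays like $|t|^{-\kappa}$ (Fan, 1991). The threshold $1/2$ for distribution functions occurs there too (Dattner, Goldenshluger and Juditsky, 2011). Another relative of our problem is the binomial mixture model, for which Lee and Kennedy (2026) found pointwise minimax rates, also using perturbations orthogonal to polynomials. In that model the units are independent and the numbers of trials are given. Here the numbers of trials are produced by the unknown environment, and in the Markov case the well-visited sites form a biased sample. From Diel and Lerasle (2018) we take the idea of keeping the sites whose right neighbour has many left steps, and the martingale structure that comes with it. We also use a quotient estimator for the transition density (see Lacour, 2008), a telescoping sum as in multilevel Monte Carlo (Giles, 2008), and the selection rule of Goldenshluger and Lepski (2008) in the form given by Havet, Lerasle and Moulines (2019).

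Section~\ref{s:model} describes the model. Section~\ref{s:res} constructs the estimators and states the results, which are illustrated in Section~\ref{s:ex}. The proofs are in Section~\ref{s:proofs}, where we study the numbers of left steps first, then the upper bounds, and then the lower bounds.

\section{Model description}\label{s:model}

\subsection{Random walk in a Markov environment and its exponent}

The environment is a stationary sequence $\w=(\w_x)_{x\in\mathbb Z}$ of one of the following two types.
\begin{itemize}
\item[(M)] It is a Markov chain on a known compact interval $S\subset(0,1)$ that has $1/2$ in its interior. Its transition density satisfies $L^{-1}\le q\le L$ on $S^2$ for a known constant $L$. Its invariant density $\mu$ then satisfies the same bounds.
\item[(I)] It is i.i.d., with a law $\nu$ on $(0,1)$ whose distribution function $F$ is continuous. We then put $S=[0,1]$.
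\end{itemize}
We write $\PP$ for the law of $\w$, and $\PP_a$ for its law given $\w_0=a$. Under the quenched law $P_\w$, the walk $(X_t)$ starts at $0$ and moves from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. The joint law of the environment and the walk is $\P$. Put
\[
\rho(a)=\frac{1-a}{a},\qquad V_k=\sum_{i=1}^k\log\rho(\w_i),\quad k\ge0 .
\]

\begin{defi}
The environment has \emph{exponent} $0$ if $\EE V_1=0$. It has exponent $\kappa>0$ if, in case (I), $\int\rho^\kappa d\nu=1$, and if, in case (M), there is a positive bounded function $H$ with
\begin{equation}\label{eq:eigen}
\int_S q(a,b)\rho(b)^\kappa H(b)\,db=H(a),\qquad a\in S .
\end{equation}
\end{defi}

Thus a positive exponent is the positive zero of $s\mapsto\lim_k k^{-1}\log\EE e^{sV_k}$. The walk is recurrent if $\kappa=0$, transient to the right with zero speed if $0<\kappa\le1$, and ballistic if $\kappa>1$. In case (M), all three regimes occur, and every environment with $\EE V_1\le0$ has an exponent; see Mayer-Wolf, Roitershtein and Zeitouni (2004, Section 2.1) for the Perron--Frobenius argument. In all regimes $T_n=\inf\{t:X_t=n\}$ is almost surely finite.

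\subsection{Problem and motivation}

We observe $(X_t)_{t\le T_n}$ and wish to estimate $q$ and $\mu$, or $F$ and its density. Errors are measured in the uniform norm $\|\cdot\|$.

The following heuristic predicts the answer. A site visited $M$ times reveals $\w_x$ with precision $M^{-1/2}$. Details of width $h$ can therefore be seen only at sites visited at least $h^{-2}$ times. Such sites lie in the traps of the environment, and there are about $nh^{2\kappa}$ of them. Using this sample size for a $d$-dimensional density leads to the balance $h^{2\beta}=\log n/(nh^{2\kappa+d})$.

To reach this rate we must remove the binomial blur at the scale at which it occurs. In case (M) we must also correct for the fact that the environment inside a trap does not have law $\mu$. For the converse we must show that the many rarely visited sites do not help, even when neighbouring sites are dependent.

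\subsection{The underlying branching process}

Fix $n$ and label the sites from right to left. For $k\ge0$, let $a_k=\w_{n-k}$, and let $Z_k$ be the number of left steps from $n-k$ before time $T_n$. In case (M), $(a_k)$ is a stationary Markov chain with transition density
\[
p(a,b)=\mu(b)q(b,a)/\mu(a)\in[L^{-3},L^3].
\]
We build the walk from coins $\xi_{k,i}$ which, given $\w$, are independent Bernoulli variables with parameter $a_k$. The $i$-th departure from $n-k$ is to the right if $\xi_{k,i}=1$. Let $\F_k$ be generated by the variables $a_l$ and $\xi_{l,i}$ with $0\le l\le k$ and $i\ge1$.

For $k\ge1$, the number of right steps from $n-k$ before $T_n$ is
\[
R_k=Z_{k-1}+\1\{k\le n\},
\]
and the last departure from a visited site is to the right. Hence $Z_0=0$, and $Z_k$ is the number of zeros before the $R_k$-th one in $(\xi_{k,i})_{i\ge1}$. This is the branching structure of Kesten, Kozlov and Spitzer (1975). In particular, $Z_k$ is $\F_k$-measurable, it is nondecreasing in $Z_{k-1}$ for fixed coins, and
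\begin{equation}\label{eq:nb}
P_\w(Z_k=y\mid Z_0,\dots,Z_{k-1})=g_{a_k}(R_k,y),\qquad g_a(r,y)=\binom{r+y-1}{y}a^r(1-a)^y,
\end{equation}
with $g_a(0,y)=\1\{y=0\}$. On the event $\{Z_{k-1}\ge M\}$, which belongs to $\F_{k-1}$, the coins $\xi_{k,1},\dots,\xi_{k,M}$ can be read from the trajectory.

\begin{lemm}\label{le:geo}
(i) Given $\w$, for $1\le k\le n$ the variable $Z_k$ is geometric on $\{0,1,\dots\}$ with mean
\[
W_k=\sum_{i=1}^k\rho(a_k)\cdots\rho(a_{k-i+1}).
\]
For $k>n$ it is stochastically smaller than such a variable. Moreover, $W_k$ has the law of $\sum_{i=1}^ke^{V_i}$.

(ii) Given $(Z_k)_{k\ge0}$, the trajectory is uniform among the paths having these numbers of left steps.
\end{lemm}

\begin{proof}
If $Z_{k-1}$ has generating function $1/(1+W(1-s))$ and $k\le n$, then by \eqref{eq:nb} $Z_k$ has generating function $1/(1+\rho(a_k)(1+W)(1-s))$. Induction, monotonicity and stationarity give (i). The quenched probability of a path is $\prod_{k\ge1}a_k^{R_k}(1-a_k)^{Z_k}$, which gives (ii).
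\end{proof}

\section{Assumptions and results}\label{s:res}

\subsection{Estimator construction}

Fix an integer $\ell\ge1$. It is the largest smoothness to which the estimators adapt.

\paragraph{Kernels.}
At level $j\ge0$, partition $S$ into $2^j$ intervals of length $h_j=|S|2^{-j}$, called cells. Put $M_j=A4^j$, where the integer $A$ is given by Lemma~\ref{le:kernel}. Under $\mathsf E_a$, let $M_jY$ be binomial with parameters $M_j$ and $a$. Let $\Lambda$ be the column vector of the orthonormal polynomials of $L^2[0,1]$ of degrees $0,\dots,\ell$. For a cell $I$ and $u\in I$, put $\Lambda_I(a)=\Lambda((a-\inf I)/h_j)$ and
\begin{align*}
G_I&=\frac1{h_j}\int_S\mathsf E_a[\Lambda_I(Y)\1_I(Y)]\Lambda_I(a)^\top da,
& b_u&=\frac1{h_j}\int_S\mathsf E_a[\1\{Y\le u\}-\1\{a\le u\}]\Lambda_I(a)\,da,\\
K_{j,u}(y)&=\frac1{h_j}\Lambda_I(u)^\top G_I^{-1}\Lambda_I(y)\1_I(y),
&\Psi_{j,u}(y)&=\1\{y\le u\}-b_u^\top G_I^{-1}\Lambda_I(y)\1_I(y).
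\end{align*}
These functions undo the binomial noise exactly on polynomials.

\begin{lemm}\label{le:kernel}
There are $A$ and $C$, depending only on $\ell$ and $S$, such that every $G_I$ has an inverse of norm at most $2$ and the following holds. Let $w_{j,u}(a)=\exp(-4^j(a-u)^2)$, and let $P$ be a polynomial of degree at most $\ell$. Then
\begin{gather}
|K_{j,u}|\le C2^j\1_I,\qquad \mathsf E_a\1_I(Y)\le Cw_{j,u}(a),\qquad \int_S\mathsf E_a[K_{j,u}(Y)]P(a)\,da=P(u),\label{eq:K}\\
\mathsf E_a|\Psi_{j,u}(Y)-\1\{a\le u\}|\le Cw_{j,u}(a),\qquad \int_S\mathsf E_a[\Psi_{j,u}(Y)-\1\{a\le u\}]P(a)\,da=0,\label{eq:Psi}
\end{gather}
and $|\Psi_{j,u}|\le C$.
\end{lemm}

\paragraph{Selected sites.}
In case (I) we work with all odd indices $k\in[1,n-1]$ and put $B=1$. In case (M) we put $B=\lceil2/(1-\max S)\rceil$ and work with one half of these indices at a time. The first half consists of those below $n'=2\lfloor n/4\rfloor$, and the second half of the others.

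Let $\mathcal S_j$ be the set of working indices $k$ with $Z_{k-1}\ge BM_j$. Level $j$ is \emph{available} if $\mathcal S_j\ne\emptyset$. In that case, $n_j$ is the largest power of two not exceeding $|\mathcal S_j|$, and $\A_j$ denotes the average over the first $n_j$ indices $k\in\mathcal S_j$. Put
\[
Y_{k,j}=\frac1{M_j}\sum_{i=1}^{M_j}\xi_{k,i},\qquad \lambda_j=j+\log n,\qquad t_j(d)=\Big(\frac{2^{jd}\lambda_j}{n_j}\Big)^{1/2}+\frac{2^{jd}\lambda_j}{n_j}.
\]

\paragraph{Choice of the level.}
Given functions $\hat\theta_j$ and nondecreasing thresholds $s_j$, indexed by available levels, the \emph{selection rule} returns $\hat\theta_{\hat\jmath}$, where $\hat\jmath$ is the smallest minimiser of
\[
j\longmapsto\max_{i\ge j}\big(\|\hat\theta_i-\hat\theta_j\|-2s_i\big)_++2s_j .
\]
It returns $0$ if the family is empty. Below, $D$ is a large enough constant. It depends only on $(\ell,L,S)$ in Definition~\ref{de:dens}, and only on $\ell$ in Definition~\ref{de:cdf}. For a function $\varphi$ and a kernel $p$, we write $\varphi p=\int_S\varphi(a)p(a,\cdot)\,da$.

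\begin{defi}[Densities]\label{de:dens}
Put $\hat f_j(u)=\A_j[K_{j,u}(Y_{k,j})]$. In case (I), $\hat f$ is obtained by applying the selection rule to $(\hat f_j)$ with thresholds $Dt_j(1)$, and truncating to $[0,L]$. In case (M), put
\[
\hat\Gamma_j(u,v)=\A_j\big[K_{j,u}(Y_{k,j})K_{j,v}(Y_{k+1,j})\1\{Z_k\ge M_j\}\big],\qquad \hat p_j(u,v)=\frac{\hat\Gamma_j(u,v)}{\max(\hat f_j(u),L^{-3})},
\]
and proceed in two steps.
\begin{enumerate}
\item On the first half, apply the selection rule to $(\hat p_j)$ with thresholds $Dt_j(2)$. Truncate the result to $[L^{-3},L^3]$ and normalise it into a transition density $\tilde p$. Let $\tilde\mu$ be its invariant density, and put $\hat q(a,b)=\tilde\mu(b)\tilde p(b,a)/\tilde\mu(a)$.
\item On the second half, apply the selection rule with thresholds $Dt_j(1)$ to the functions $\tilde\mu\hat p_j$ truncated to $[0,L^3]$. Call the result $\hat\theta$. With $\tilde\Pi(a,b)=\tilde\mu(b)$, put
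\[
\hat\mu=\tilde\mu+(\hat\theta-\tilde\mu)\tilde U,\qquad \tilde U=\sum_{i\ge0}(\tilde p-\tilde\Pi)^i,
\]
where the powers are powers of operators.
\end{enumerate}
\end{defi}

The distribution function requires all levels at once. Coarse features are estimated from many sites, and fine corrections from the few sites that can resolve them.

\begin{defi}[Distribution function]\label{de:cdf}
In case (I), for $u\in[0,1]$ put $u_j=2^{-j\ell}\lfloor2^{j\ell}u\rfloor$ and
\[
\Delta_{j,u}(k)=\Psi_{j,u_j}(Y_{k,j})-\Psi_{j-1,u_{j-1}}(Y_{k,j-1}),\qquad \hat\sigma_j^2=\max_u\A_j[\Delta_{j,u}^2]+\frac{\lambda_j}{n_j},
\]
where the second term of $\Delta_{0,u}$ is omitted. For available $J\ge J_0=\lceil\sqrt{\log n}\,\rceil$, put
\[
\hat F_J(u)=\sum_{j=0}^J\A_j[\Delta_{j,u}],\qquad s_J=D\Big(\lambda_J\sum_{J_0<i\le j\le J}\frac{\hat\sigma_i\hat\sigma_j}{n_i}\Big)^{1/2}+D\sum_{J_0<j\le J}\frac{\lambda_J}{n_j}.
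\]
The estimator $\hat F$ is the result of the selection rule, truncated to $[0,1]$.
\end{defi}

\subsection{Assumptions and results}

For $\beta>0$, the H\"older norm $\|\varphi\|_{C^\beta}$ is the sum of the uniform norms of the derivatives of $\varphi$ of order at most $\lceil\beta\rceil-1$ and of the H\"older constants, of order $\beta+1-\lceil\beta\rceil$, of those of highest order.

\begin{assu}[Markov environment]\label{as:M}
The environment is of type (M), it has exponent $\kappa$, and $\|q\|_{C^\beta}\le L$ on $S^2$. This class is denoted by $\mathcal Q(\beta,\kappa,L)$.
\end{assu}

Uniform ellipticity and two-sided bounds on $q$ are also assumed by Andreoletti, Loukianova and Matias (2015). We drop their parametric model and their ballisticity condition.

In the three theorems below, the positive constants $c,C,L_0$ do not depend on $n$. Upper bounds hold for all $L$ and all $n\ge2$. Lower bounds hold for $L\ge L_0$ and $n$ large enough. Infima are taken over all measurable functions of $(X_t)_{t\le T_n}$, which may depend on the parameters of the class.

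\begin{theo}\label{th:markov}
Let $\beta\in(0,\ell]$, $\kappa\in[0,\infty)$ and $\mathcal Q=\mathcal Q(\beta,\kappa,L)$, and put
\[
r_n(d)=\Big(\frac{\log n}{n}\Big)^{\frac{\beta}{2\beta+2\kappa+d}} .
\]
Then
\begin{align*}
c\,r_n(2)&\le\inf_{\check q}\sup_{\mathcal Q}\E\|\check q-q\|\le\sup_{\mathcal Q}\E\|\hat q-q\|\le C\,r_n(2),\\
c\,r_n(1)&\le\inf_{\check\mu}\sup_{\mathcal Q}\E\|\check\mu-\mu\|\le\sup_{\mathcal Q}\E\|\hat\mu-\mu\|\le C\,r_n(1).
\end{align*}
\end{theo}

For independent environments we need neither uniform ellipticity nor a lower bound on the density.

\begin{assu}[I.i.d.\ environment]\label{as:I}
The environment is of type (I), it has exponent $\kappa$, $\|F\|_{C^\gamma}\le L$ on $[0,1]$, and $\int\rho^\kappa(\log\rho)^2d\nu\le L$. This class is denoted by $\mathcal I(\gamma,\kappa,L)$.
\end{assu}

\begin{theo}\label{th:dens}
Let $\beta\in(0,\ell]$, $\kappa\in[0,\infty)$, $\mathcal I=\mathcal I(\beta+1,\kappa,L)$ and $f=F'$. Then
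\[
c\,r_n(1)\le\inf_{\check f}\sup_{\mathcal I}\E\|\check f-f\|\le\sup_{\mathcal I}\E\|\hat f-f\|\le C\,r_n(1).
\]
\end{theo}

At $\kappa=0$ this is the classical rate for $n$ direct observations. The question of Havet, Lerasle and Moulines therefore has a positive answer.

\begin{theo}\label{th:cdf}
Let $\gamma\in(0,\ell]$, $\alpha=\min(\gamma,1)$, $\kappa\in[0,\infty)$ and $\mathcal I=\mathcal I(\gamma,\kappa,L)$, and put
\[
v_n=\begin{cases}
n^{-1/2}&\text{if }2\kappa<\alpha,\\
n^{-1/2}\log n&\text{if }2\kappa=\alpha,\\
(\log n/n)^{\gamma/(2\gamma+2\kappa-\alpha)}&\text{if }2\kappa>\alpha.
\end{cases}
\]
Then
\[
c\,v_n\le\inf_{\check F}\sup_{\mathcal I}\E\|\check F-F\|\le\sup_{\mathcal I}\E\|\hat F-F\|\le C\,v_n .
\]
\end{theo}

\begin{rema}
For $\kappa>0$, the moment condition in Assumption~\ref{as:I} serves only to make an overshoot tight, uniformly over the class, in the proof of Lemma~\ref{le:pot}. For a fixed $\nu$ with $\int\rho^\kappa\log^+\rho\,d\nu<\infty$, this tightness follows from the renewal theorem. Our upper bounds thus hold, with $C$ depending on $\nu$, for every law covered by Diel and Lerasle (2018) or by Havet, Lerasle and Moulines (2019). Like these authors, we do not treat environments without a finite exponent, such as those with $\w_0\ge1/2$ almost surely.
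\end{rema}

\section{Illustration: examples}\label{s:ex}

\begin{exam}[Lipschitz densities]
The Beta law with parameters $3+\kappa$ and $3$, used in the simulations of Diel and Lerasle, lies in $\mathcal I(2,\kappa,L)$ for large $L$. The table gives the power of $1/n$ in the risk over this class, ignoring logarithms.
\begin{center}
\begin{tabular}{l|ccccc}
$\kappa$&$0$&$1/4$&$1$&$2$&$3$\\\hline
$F$, Diel and Lerasle&$1/2$&$2/5$&$1/4$&$1/6$&$1/8$\\
$F$, minimax&$1/2$&$1/2$&$2/5$&$2/7$&$2/9$\\\hline
$f$, Havet, Lerasle and Moulines&$1/6$&$1/7$&$1/10$&$1/14$&$1/18$\\
$f$, minimax&$1/3$&$2/7$&$1/5$&$1/7$&$1/9$
\end{tabular}
\end{center}
\end{exam}

\begin{exam}[Nonlinear autoregression]
Let $y_x=\log\rho(\w_x)$ be a Markov chain on $[-b,b]$ whose transition density is proportional to $\exp(-(y'-m(y))^2/(2\sigma^2))$, where $m$ is an unknown $\beta$-H\"older function. If $\EE y_0\le0$, then Assumption~\ref{as:M} holds for some $\kappa$ and $L$. Theorem~\ref{th:markov} applies without any model for $m$.
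\end{exam}

\begin{exam}[Unzipping]
In unzipping models, $\log\rho(\w_x)$ is a binding energy minus the work of the applied force, so the experimenter increases $\kappa$ by pulling harder. Suppose that the energies are continuous and that Assumption~\ref{as:M} holds with $\kappa>0$. Then $T_n=n^{\max(1,1/\kappa)+o(1)}$ in probability (Mayer-Wolf, Roitershtein and Zeitouni, 2004). As a power of $1/T_n$, the rate $r_n(d)$ has exponent $\beta\min(\kappa,1)/(2\beta+2\kappa+d)$, which is largest at $\kappa=1$. Diel and Lerasle noticed this trade-off in their upper bounds. It is thus a feature of the optimal rates too.
\end{exam}

\section{Proofs}\label{s:proofs}

Throughout, the environment belongs to one of the classes $\mathcal Q$ or $\mathcal I$. The constants $c,C>0$ may change from line to line and depend only on $\ell$ and on the class. Constants denoted by $C_0$ depend only on $(\ell,L,S)$. Our estimators are bounded, so we may assume that $n$ is large.

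\subsection{Properties of the underlying branching process}

For a fixed law, estimates of the following kind are classical. We prove them because we need uniformity over the class.

\begin{lemm}\label{le:pot}
(a) For $t\ge1$ and $k\ge Ct^2$, $\PP(\max_{i\le k}V_i\ge t)\ge ce^{-\kappa t}$.

(b) If $\kappa>0$, then $\PP_a(\sum_{i\ge0}e^{V_i}>x)\le Cx^{-\kappa}$ for all $a$ and all $x>0$.

(c) For $k\ge C$ and $t\ge1$, $\PP(V_k\le-c\sqrt k)\ge c$ and $\PP(\max_{i\le k}V_i\ge t\sqrt k)\le Ct^{-2}$.
\end{lemm}

\begin{proof}
We use the Kolmogorov--Rogozin inequality (Petrov, 1995, Chapter 2). If none of $k$ independent variables gives mass more than $1/2$ to an interval of length $l$, then their sum gives mass at most $C(1+t/l)/\sqrt k$ to any interval of length $t$, with $C$ universal. In case (I) it applies with $l=c$, since $F$ is H\"older and $|(\log\rho)'|\ge4$. In case (M) we condition on the even sites. The odd sites are then independent, with densities at most $L^4/|S|$. In both cases, for all $a$,
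\begin{equation}\label{eq:anti}
\PP_a(|V_k|\le t)\le C(1+t)/\sqrt k .
\end{equation}

\emph{The case $\kappa=0$.} Up to a bounded term, $V$ is a martingale whose increments have second moments at most $C$. This is clear in case (I). In case (M), it holds because Doeblin's condition gives a bounded solution of the Poisson equation for $\log\rho$. By Doob's inequality, $\EE\max_{i\le k}V_i^2\le Ck$. By \eqref{eq:anti}, $\EE V_k^+=\EE V_k^-=\EE|V_k|/2\ge c\sqrt k$ for $k\ge C$. The Paley--Zygmund inequality gives $\PP(\pm V_k\ge c\sqrt k)\ge c$. This proves (a) and (c).

\emph{The case $\kappa>0$.} Put $H=1$ in case (I). In case (M), \eqref{eq:eigen} gives $H(a)/H(b)\le L^2$. The process $\M_k=e^{\kappa V_k}H(\w_k)/H(\w_0)$ is a martingale with mean one, so
\begin{equation}\label{eq:doob}
\PP_a\big(\sup\nolimits_iV_i\ge t\big)\le Ce^{-\kappa t},\qquad t\in\mathbb R .
\end{equation}
Together with \eqref{eq:anti}, this gives (c). Next, for $z>1$,
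\[
\EE_a\M_k^{1/2}\le2z^{-1/2}+z^{1/2}\,\PP_a(z^{-1}\le\M_k\le z).
\]
Take $z=64$. By \eqref{eq:anti}, the right side is at most $1/2$ for all $a$ when $k=k_0$, a large constant. The Markov property then gives
\begin{equation}\label{eq:half}
\EE_a\M_k^{1/2}\le Ce^{-ck}.
\end{equation}

To prove (a), let $\tilde\PP$ have density $\M_k$ with respect to $\PP$ on $\sigma(\w_0,\dots,\w_k)$, for each $k$, and let $\tau=\inf\{i:V_i>t\}$. For $k\ge Ct$,
\[
\tilde\PP(\tau>k)\le\EE[\M_k;V_k\le t]\le Ce^{\kappa t/2}e^{-ck}\le1/4 .
\]
In case (M), the overshoot $V_\tau-t$ is bounded. In case (I), $V$ is a random walk under $\tilde\PP$. Since $\tilde\EE\M_{k_0}^{-1/2}=\EE\M_{k_0}^{1/2}\le1/2$, Jensen's inequality gives $\tilde\EE V_1\ge c$. Lorden's (1970) inequality states that $\tilde\EE(V_\tau-t)\le\tilde\EE(V_1^+)^2/\tilde\EE V_1$, and this is at most $L/c$. In both cases, the event $\{\tau\le k,\ V_\tau\le t+C\}$ has $\tilde\PP$-probability at least $1/2$. Hence $\PP(\tau\le k)=\tilde\EE[\M_\tau^{-1};\tau\le k]\ge ce^{-\kappa t}$.

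To prove (b), let $t=\log x$. For $j\ge1$, let $N_j$ be the number of $i\ge0$ with $V_i\in[t-j,t-j+1)$. By \eqref{eq:half}, $\PP_b(V_i\ge-1)\le Ce^{-ci}$ for all $b$. Using \eqref{eq:doob} and the Markov property at the first visit to this interval, we get $\PP_a(N_j>s)\le Ce^{-\kappa(t-j)}e^{-cs}$ for $s\ge0$. If $\sup_iV_i<t$ and $N_j\le e^{j/2}/5$ for every $j$, then $\sum_ie^{V_i}\le x$. The probability in (b) is therefore at most
\[
Ce^{-\kappa t}\Big(1+\sum_{j\ge1}e^{\kappa j}\exp(-ce^{j/2})\Big)\le Cx^{-\kappa}.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:Z}
(i) For all $k$ and $z>0$, $\P(Z_k\ge z)\le Cz^{-\kappa}$. In case (M), this also holds conditionally on $a_k$.

(ii) Let $z\ge1$ be an integer, and consider a fixed subinterval of $[0,n]$ of length at least $n/3$. The number $N(z)$ of even $k$ in it with $Z_k\ge z$ satisfies
\[
\P\big(N(z)\le cnz^{-\kappa}\big)\le C\exp\big(-cnz^{-\kappa}/(1+\log z)^2\big).
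\]

(iii) There are an even integer $C_*\ge2$ and $\eta>0$, depending only on the class, such that $\P(Z_{C_*n}=0)\ge\eta$.
\end{prop}

\begin{proof}
(i) We may assume that $\kappa>0$. Let $\mathsf e$ be an independent standard exponential variable. By Lemma~\ref{le:geo},
\[
\P(Z_k\ge z)\le\E e^{-z/(1+W_k)}=\P((1+W_k)\mathsf e\ge z).
\]
By Lemma~\ref{le:pot}(b), this is at most $Cz^{-\kappa}\E\mathsf e^\kappa$. Given $a_k=a$, the variable $W_k$ is stochastically smaller than $\rho(a)\sum_{i\ge0}e^{V_i}$ under $\PP_a$. In case (M), $\rho$ is bounded on $S$, and the conditional bound follows in the same way.

(ii) Let $l=\lceil C(1+\log z)^2\rceil$ and $i+l\le k\le n$. Replacing $Z_i$ by $0$ can only decrease $Z_k$. The law of $(a_{i+1},\dots,a_k)$ given $\F_i$ is at least $c$ times its unconditional law. A geometric variable of mean at least $z$ is at least $z$ with probability at least $e^{-1}$. By Lemmas~\ref{le:geo} and~\ref{le:pot}(a),
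\[
\P(Z_k\ge z\mid\F_i)\ge c\,\PP\big(\max\nolimits_{j\le k-i}V_j\ge1+\log z\big)\ge cz^{-\kappa}.
\]
The claim is trivial if $n\le Cl$. Otherwise, the interval contains at least $cn/l$ consecutive blocks of length $4l$. The contribution $N'$ of a block to $N(z)$ lies in $[0,4l]$, and its mean given the past is at least $clz^{-\kappa}$. Since $e^{-s}\le1-s/2$ on $[0,1]$, the conditional mean of $e^{-N'/(4l)}$ is at most $\exp(-cz^{-\kappa})$. Thus $\E e^{-N(z)/(4l)}\le\exp(-cnz^{-\kappa}/l)$, and Markov's inequality concludes.

(iii) We have $E_\w Z_{C_*n}=W_n\prod_{k=n+1}^{C_*n}\rho(a_k)$. By Lemma~\ref{le:pot}(c), the product is at most $\exp(-c\sqrt{(C_*-1)n})$ with probability at least some $c_1>0$. For a large constant $t$, the same lemma gives $W_n\le ne^{t\sqrt n}$ with probability at least $1-c_1/2$. If $C_*$ is large, then $E_\w Z_{C_*n}\le1/2$ when both events occur. We can take $\eta=c_1/4$.
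\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Lemma~\ref{le:kernel}]
By Hoeffding's inequality, $|Y-a|\ge th_j$ has probability at most $2\exp(-2A|S|^2t^2)$. Put $s=(a-\inf I)/h_j$. With $C$ independent of $A$,
\[
\big|\mathsf E_a[(\Lambda_I\1_I)(Y)]-(\Lambda_I\1_I)(a)\big|\le C\exp\big(-2A|S|^2\operatorname{dist}(s,\{0,1\})^2\big)+CA^{-1/2}\1_{[0,1]}(s).
\]
Multiply by $|\Lambda(s)|\le C(1+|s|)^\ell$ and integrate in $s$. By orthonormality, $G_I$ is within $CA^{-1/2}$ of the identity in operator norm. We fix $A$ so that this distance is at most $1/2$.

Hoeffding's inequality also bounds $\mathsf E_a\1_I(Y)$ and $\mathsf E_a|\1\{Y\le u\}-\1\{a\le u\}|$ by $Cw_{j,u}(a)$. In particular $|b_u|\le C$, and all the stated inequalities follow. Finally, write $P=\Lambda_I^\top z$ for a vector $z$. The integral in \eqref{eq:K} is $\Lambda_I(u)^\top G_I^{-1}G_Iz=P(u)$. The one in \eqref{eq:Psi} is $h_jb_u^\top z-h_jb_u^\top G_I^{-1}G_Iz=0$.
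\end{proof}

\begin{lemm}\label{le:GL}
Suppose that $\|\hat\theta_j-\theta\|\le\delta_j+s_j$ for all $j$, where $(\delta_j)$ is nonnegative and nonincreasing. Then the selection rule satisfies $\|\hat\theta_{\hat\jmath}-\theta\|\le5\min_j(\delta_j+s_j)$.
\end{lemm}

\begin{proof}
For any $j$, the criterion at $j$, and hence at $\hat\jmath$, is at most $2\delta_j+2s_j$. If $\hat\jmath\ge j$, then $s_{\hat\jmath}\le\delta_j+s_j$, and the error is at most $2\delta_j+s_j$. If $\hat\jmath<j$, then $\|\hat\theta_{\hat\jmath}-\hat\theta_j\|\le2\delta_j+4s_j$, and the error is at most $3\delta_j+5s_j$.
\end{proof}

Our deviation bounds come from Freedman's (1975) inequality. Consider a martingale started at $0$, with increments bounded by $b$ and conditional variances summing to at most $v$. Its final value exceeds $\sqrt{2vx}+bx$ in absolute value with probability at most $2e^{-x}$.

We apply it as follows. Let $\Phi_k$ be $\F_{k+1}$-measurable, with $|\Phi_k|\le b$ and $\E(\Phi_k^2\mid\F_{k-1})\le v$. For a fixed $m$, sum $\Phi_k-\E(\Phi_k\mid\F_{k-1})$ over the first $m$ elements of $\mathcal S_j$, or over all of them if there are fewer. Whether $k$ is included is decided by $\F_{k-1}$, and only odd $k$ occur. The sum is therefore the final value of a martingale for $(\F_{2i})_i$. By a union bound over $m\le n$, outside an event of probability $2ne^{-x}$,
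\begin{equation}\label{eq:dev}
\big|\A_j[\Phi_k-\E(\Phi_k\mid\F_{k-1})]\big|\le\sqrt{2vx/n_j}+2bx/n_j\quad\text{if $j$ is available.}
\end{equation}
We call an event \emph{likely} if it has probability at least $1-Cn^{-2}$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:markov} and~\ref{th:dens}]
\emph{Step 1: a fixed level.} Put $\pi_j=f$ in case (I), and $\pi_j=\A_j[p(a_{k-1},\cdot)]$ in case (M). In case (M), the identity $\mu=\mu q$ gives $\|\mu\|_{C^\beta}\le C$. Hence $p$, $\pi_j$ and $(u,v)\mapsto\pi_j(u)p(u,v)$ have H\"older norms at most $C$, although $\pi_j$ is random. Also $\pi_j\ge L^{-3}$.

Define $\bar f_j$ and $\bar\Gamma_j$ by replacing each summand of $\hat f_j$ and $\hat\Gamma_j$ by its conditional expectation given $\F_{k-1}$. In case (M), the pair $(a_k,a_{k+1})$ has conditional density $p(a_{k-1},a)p(a,b)$. Given this pair as well, $Y_{k,j}$ and $Y_{k+1,j}$ are independent binomial frequencies. For $k\in\mathcal S_j$, the variable $Z_k$ is at least the number of zeros among the first $BM_j$ coins at $k$, whose mean is at least $2M_j$. By Chernoff's bound, removing the indicator in $\bar\Gamma_j$ changes it by at most $C4^je^{-M_j/4}$. Now Taylor's formula and \eqref{eq:K} give
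\begin{equation}\label{eq:bias}
\|\bar f_j-\pi_j\|\le C2^{-j\beta},\qquad \sup_{u,v}|\bar\Gamma_j(u,v)-\pi_j(u)p(u,v)|\le C2^{-j\beta}.
\end{equation}

Each $K_{j,u}$ is a combination, with bounded coefficients, of the $\ell+1$ coordinates of $2^j\Lambda_I\1_I$. The deviations of $\hat f_j$ (for $d=1$) and of $\hat\Gamma_j$ (for $d=2$) are therefore controlled by the largest of $C_02^{jd}$ centred averages. By \eqref{eq:K}, these satisfy \eqref{eq:dev} with $b,v\le C_02^{jd}$. Take $x=C_0\lambda_j$ and sum the failure probabilities over $j\ge0$. On a likely event, for all available $j$,
\begin{equation}\label{eq:stoch}
\|\hat f_j-\bar f_j\|\le C_0t_j(1),\qquad\|\hat\Gamma_j-\bar\Gamma_j\|\le C_0t_j(2).
\end{equation}
In case (I), we obtain $\|\hat f_j-f\|\le C2^{-j\beta}+C_0t_j(1)$. In case (M), the factor $\pi_j$ cancels in the quotient, and $\|\hat p_j-p\|\le C2^{-j\beta}+C_0t_j(2)$.

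\emph{Step 2: the estimators $\hat f$ and $\hat q$.} Choose $j$ with $2^j\asymp(n/\log n)^{1/(2\beta+2\kappa+d)}$. Then $n4^{-j\kappa}\asymp2^{j(2\beta+d)}\log n\ge n^c$. By Proposition~\ref{pr:Z}(ii), it is likely that $n_j\ge cn4^{-j\kappa}$, in which case
\begin{equation}\label{eq:oracle}
2^{-j\beta}+t_j(d)\le Cr_n(d).
\end{equation}
For $D\ge C_0$, Lemma~\ref{le:GL} gives the upper bound of Theorem~\ref{th:dens}. It also gives $\|\tilde p-p\|\le Cr_n(2)$ on a likely event, since truncation and normalisation cost only a constant factor.

We have $\tilde\mu-\mu=(\tilde\mu-\mu)p+\tilde\mu(\tilde p-p)$. The kernel $p$ contracts the $L^1$ norm of functions of integral zero by the factor $1-|S|L^{-3}$, and it maps $L^1$ to $L^\infty$ with norm at most $L^3$. Hence $\|\tilde\mu-\mu\|\le C\|\tilde p-p\|$. As $\tilde\mu$ is bounded below, $\|\hat q-q\|\le Cr_n(2)$ on a likely event.

\emph{Step 3: removing the selection bias.} We now work on the second half, where $\tilde\mu$ is $\F_{k-1}$-measurable for every working index $k$. We claim that on a likely event
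\begin{equation}\label{eq:claim}
\|\tilde\mu\hat p_j-\tilde\mu p\|\le C2^{-j\beta}+C_0t_j(1)\quad\text{for all available $j$ with }t_j(1)\le1 .
\end{equation}
For a bounded function $\varphi$, put
\[
\mathcal G_j(\varphi)(v)=\int_S\varphi(u)\tilde\mu(u)(\hat\Gamma_j-\bar\Gamma_j)(u,v)\,du .
\]
By \eqref{eq:K}, $\int_S|K_{j,u}(y)|\,du\le C_0$ for every $y$. So if $\varphi$ is deterministic, \eqref{eq:dev} applies as in the case $d=1$ of Step 1. Outside an event of probability $C_02^jne^{-x}$,
\begin{equation}\label{eq:G}
\|\mathcal G_j(\varphi)\|\le C_0\|\varphi\|\big((2^jx/n_j)^{1/2}+2^jx/n_j\big).
\end{equation}
We need such a bound for a random $\varphi$ close to $1/\pi_j$. Fix a grid of $S$ with mesh at most $2^{-j\ell}$ and at most $2^{j\ell}+1$ points. Define $\pi_j'$ like $\pi_j$, with each $a_{k-1}$ rounded to the grid. Since $\ell\ge\max(\beta,1)$, we have $\|\pi_j'-\pi_j\|\le C2^{-j\beta}$. Expand
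\[
1/\pi_j'=L^{-3}\sum_{i\ge0}(1-L^{-3}\pi_j')^i .
\]
The $i$-th power is a convex combination of the functions $\prod_{r=1}^i(1-L^{-3}p(x_r,\cdot))$, with $x_1,\dots,x_i$ in the grid. These functions are deterministic, their norms are at most $(1-L^{-6})^i$, and there are at most $(2^{j\ell}+1)^i$ of them. Apply \eqref{eq:G} to each with $x=C_0(i+1)\lambda_j$, and sum the failure probabilities over $i$ and $j$. As $\mathcal G_j$ is linear, on a likely event and for all available $j$,
\begin{equation}\label{eq:Gpi}
\|\mathcal G_j(1/\pi_j')\|\le C_0\sum_{i\ge0}(1-L^{-6})^i(i+1)\,t_j(1)\le C_0t_j(1).
\end{equation}
Next, apply \eqref{eq:dev} to $2^j\1_I(Y_{k+1,j})$ for each cell $I$. On a likely event, $\sup_v\int_S|\hat\Gamma_j(u,v)|\,du\le C_0$ whenever $t_j(1)\le1$.

We can now prove \eqref{eq:claim}. By the last bound, \eqref{eq:bias} and \eqref{eq:stoch}, replacing the denominator of $\hat p_j$ by $\pi_j'$ changes $\tilde\mu\hat p_j$ by at most $C2^{-j\beta}+C_0t_j(1)$. By \eqref{eq:Gpi}, replacing $\hat\Gamma_j$ by $\bar\Gamma_j$ then costs $C_0t_j(1)$. By \eqref{eq:bias}, the result is within $C2^{-j\beta}$ of $\tilde\mu p$.

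After truncation to $[0,L^3]$, the bound in \eqref{eq:claim} holds trivially when $t_j(1)>1$. Lemma~\ref{le:GL} and \eqref{eq:oracle} therefore give $\|\hat\theta-\tilde\mu p\|\le Cr_n(1)$ on a likely event.

\emph{Step 4: the estimator $\hat\mu$.} The density $\tilde p$ is bounded above and below by positive constants. By Doeblin's condition, $\tilde U=(\mathrm{Id}-\tilde p+\tilde\Pi)^{-1}$ has norm at most $C$ on $L^\infty$. Put $\zeta=\mu-\tilde\mu$, so that $\zeta\tilde\Pi=0$. Then
\[
\tilde\mu p-\tilde\mu=\zeta-\zeta p=\zeta(\mathrm{Id}-\tilde p+\tilde\Pi)+\zeta(\tilde p-p),
\]
and therefore
\[
\hat\mu-\mu=(\hat\theta-\tilde\mu p)\tilde U+\zeta(\tilde p-p)\tilde U .
\]
On a likely event, this has norm at most $Cr_n(1)+Cr_n(2)^2\le Cr_n(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:cdf}]
\emph{Step 1: bias and variance.} The variables $\Delta_{j,u}(k)$ are independent of $\F_{k-1}$, and their joint law does not depend on $k$. Put
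\[
F_J(u)=\E\Psi_{J,u_J}(Y_{1,J}),\qquad \mathcal E_j(u)=\A_j[\Delta_{j,u}]-\E\Delta_{j,u}(1),\qquad\sigma_j^2=\max_u\E\Delta_{j,u}(1)^2 .
\]
Then $\hat F_J=F_J+\sum_{j\le J}\mathcal E_j$. Since $F$ is $\alpha$-H\"older, $\int w_{j,u}\,d\nu\le C2^{-j\alpha}$ and $|F(u)-F(u_j)|\le C2^{-j\gamma}$. From \eqref{eq:Psi} we obtain
\begin{equation}\label{eq:biasF}
\sigma_j^2\le C2^{-j\alpha},\qquad\|F_J-F\|\le C2^{-J\gamma}.
\end{equation}
For the second bound with $\gamma>1$, one first uses the identity in \eqref{eq:Psi} to subtract from $F'$ its Taylor polynomial at $u_J$.

\emph{Step 2: validity of the thresholds.} In this step, constants depend only on $\ell$. The family $(\Delta_{j,u})_{j\le J}$ depends on $u$ only through $u_J$, which takes at most $2^{J\ell}+1$ values. Applying \eqref{eq:dev} to $\Delta_{j,u}^2$, we see that on a likely event all its averages are within $\sigma_j^2/2+C\lambda_j/n_j$ of their means. Hence, for all available $j$,
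\begin{equation}\label{eq:sig}
\sigma_j^2\le C\hat\sigma_j^2,\qquad\hat\sigma_j^2\le C(\sigma_j^2+\lambda_j/n_j).
\end{equation}
Fix $J$, $u$ and a nonincreasing sequence $(m_j)_{j\le J}$ of powers of two not exceeding $n$. There are at most $2^{J+1}n$ such sequences. Let $\mathcal T_j$ consist of the first $m_j$ elements of $\mathcal S_j$, or of all of them if there are fewer. The sum
\[
\sum_k\ \sum_{J_0<j\le J}\frac{\1\{k\in\mathcal T_j\}}{m_j}\big(\Delta_{j,u}(k)-\E\Delta_{j,u}(1)\big)
\]
is the final value of a martingale with increments at most $C\sum_j1/m_j$. Its conditional variances sum to at most
\[
\sum_{i,j}\frac{\sigma_i\sigma_j|\mathcal T_i\cap\mathcal T_j|}{m_im_j}\le2\sum_{J_0<i\le j\le J}\frac{\sigma_i\sigma_j}{m_i}.
\]
Apply Freedman's inequality with $x=C\lambda_J$, take a union bound over $J$, $u_J$ and $(m_j)$, and use \eqref{eq:sig}. If $D$ is large, it is likely that $\|\sum_{J_0<j\le J}\mathcal E_j\|\le s_J$ for all available $J\ge J_0$. Lemma~\ref{le:GL}, with $\theta=F+\sum_{j\le J_0}\mathcal E_j$, then applies.

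\emph{Step 3: the rate.} Choose $J$ with $2^J\asymp(n/\log n)^{1/(2\gamma+2\kappa-\alpha)}$. Then $J\asymp\log n$, and $2^{-J\gamma}\le Cv_n$ in all three cases. Moreover,
\begin{equation}\label{eq:nJ}
n4^{-J\kappa}\asymp2^{J(2\gamma-\alpha)}\log n\ge2^{J\gamma}\log n .
\end{equation}
By Proposition~\ref{pr:Z}(ii), it is likely that $n_j\ge cn4^{-j\kappa}$ for all $j\le J$. Let $\Omega$ be the intersection of this event with those of Step 2. On $\Omega$,
\[
\|\hat F-F\|\le\sum_{j\le J_0}\|\mathcal E_j\|+C2^{-J\gamma}+5s_J .
\]
By \eqref{eq:biasF}, \eqref{eq:sig} and \eqref{eq:nJ}, $\hat\sigma_j^2\le C2^{-j\alpha}$ on $\Omega$ for $j\le J$. Therefore
\[
s_J\le C\Big(\frac{\log n}n\sum_{J_0<j\le J}2^{j(2\kappa-\alpha)}\Big)^{1/2}+C\frac{\log n}n\sum_{j\le J}4^{j\kappa}.
\]
The first term is at most $Cv_n$ in each case; when $2\kappa<\alpha$, this uses $2^{-cJ_0}\log n\to0$. The second term is at most $C2^{-J\gamma}$ if $\kappa>0$, and at most $C(\log n)^2/n$ if $\kappa=0$.

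It remains to treat $j\le J_0$. On $\{n_j=m\}$, $m\mathcal E_j(u)$ is the martingale sum over the first $m$ selected indices. Integrating Freedman's bound, after a union bound over $u_j$, gives
\[
\E\big[\|\mathcal E_j\|;n_j=m\big]\le C\sigma_j\sqrt{(j+1)/m}+C(j+1)/m .
\]
Summing over the powers of two $m\ge cn4^{-j\kappa}$, we get
\[
\sum_{j\le J_0}\E\big[\|\mathcal E_j\|;\Omega\big]\le C\sum_{j\le J_0}\bigg[\Big(\frac{(j+1)2^{j(2\kappa-\alpha)}}n\Big)^{1/2}+\frac{(j+1)4^{j\kappa}}n\bigg].
\]
In the three cases this is respectively $O(n^{-1/2})$, $O(n^{-1/2}(\log n)^{3/4})$ and $n^{-1/2+o(1)}$. It is thus always $O(v_n)$.
\end{proof}

\subsection{Proof of the lower bounds}

The trajectory also carries information about negative sites, and a recurrent walk may visit very many of them. The next lemma lets us ignore all but $C_*n$ sites, where $C_*$ and $\eta$ are given by Proposition~\ref{pr:Z}(iii).

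\begin{lemm}\label{le:fano}
Let $\P_1,\dots,\P_N$ correspond to members of the class whose target functions are at mutual distance at least $2s$. Let $\mathrm{KL}_i$ be the Kullback--Leibler divergence of the law of $(Z_k)_{k\le C_*n}$ under $\P_i$ from a fixed reference law. If $\log N\ge4/\eta$ and $\max_i\mathrm{KL}_i\le(\eta/4)\log N$, then the minimax risk is at least $\eta s/2$.
\end{lemm}

\begin{proof}
Given an estimator, let $\hat\imath$ be the index of the closest target. On $\{Z_{C_*n}=0\}$ all later $Z_k$ vanish. By Lemma~\ref{le:geo}(ii), on this event the trajectory can be simulated from $(Z_k)_{k\le C_*n}$ without knowing $i$. Fano's inequality (see Tsybakov, 2009, Section 2.7) therefore gives
\[
\frac1N\sum_i\P_i(\hat\imath=i,\ Z_{C_*n}=0)\le\frac{\max_i\mathrm{KL}_i+\log2}{\log N}\le\frac\eta2 .
\]
Since $\P_i(Z_{C_*n}=0)\ge\eta$, some $i$ has $\P_i(\hat\imath\ne i)\ge\eta/2$. On $\{\hat\imath\ne i\}$ the error is at least $s$.
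\end{proof}

\paragraph{The base density.}
Let $\varphi_0=\1_S$ in case (M). In case (I), let $\varphi_0\ge0$ be smooth, compactly supported in $(0,1)$ and positive at $1/2$. As $s\to+\infty$ and $s\to-\infty$, the density proportional to $\varphi_0\rho^s$ concentrates on opposite sides of $1/2$. By continuity, it has exponent $\kappa$ for some $s$. Call this density $f_0$. Fix a compact interval $S_0$, of positive length and in the interior of $S$, on which $f_0>0$. The norms of all the laws built below are bounded independently of $n$ and $L$, and this determines $L_0$.

\paragraph{Perturbations that preserve the exponent.}
Fix an integer $m>2\kappa$ and a smooth function $\phi$, supported in $(-1,1)$, with $\phi^{(m)}(0)=-1$ and $\phi^{(m+1)}(0)=1$. Write $t(a)=\log\rho(a)$. For small $h$ and $I_{h,x}=[x-h/2,x+h/2]\subset S_0$, put
\[
\psi_{h,x}(a)=h^{m+1}|t'(a)|\,\bigg[(\partial_t+\kappa)\prod_{i=0}^{m-1}(\partial_t+i)\,\phi\Big(\frac{t-t(x)}h\Big)\bigg]_{t=t(a)} .
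\]
Since $|t'|\ge4$, this function is supported in the interior of $I_{h,x}$. Changing variables and integrating by parts gives
\begin{equation}\label{eq:orth}
\int\psi_{h,x}\,\rho^s=0\qquad\text{for }s\in\{0,1,\dots,m-1\}\cup\{\kappa\}.
\end{equation}
If $\kappa=0$, the operator contains the factor $\partial_t^2$, so that also $\int\psi_{h,x}\log\rho=0$. Adding a multiple of $\psi_{h,x}$ to a density thus changes neither its mass nor its exponent. The $i$-th derivative of $\psi_{h,x}$ is $O(h^{-i})$, and the term $\partial_t^{m+1}$ dominates for small $h$. Hence
\begin{equation}\label{eq:size}
\|\psi_{h,x}\|_{C^\beta}\le Ch^{-\beta},\qquad\Big\|\int_0^\cdot\psi_{h,x}\Big\|_{C^\gamma}\le Ch^{1-\gamma},\qquad\psi_{h,x}(x)\ge1,\qquad\int_0^x\psi_{h,x}\ge\frac h2 .
\end{equation}

\paragraph{The information carried by one site.}
For $f\ge0$, a function $\psi$ and an integer $r\ge0$, put
\[
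\chi_r(\psi,f)^2=\sum_{y\ge0}\frac{\big(\int g_a(r,y)\psi(a)\,da\big)^2}{\int g_a(r,y)f(a)\,da},
\]
with $0/0=0$. The quantity $\chi_r(\psi,f)$ is a seminorm in $\psi$ and is nonincreasing in $f$.

\begin{lemm}\label{le:chi}
Let $\vartheta(s)=\min(1,s^{m/2})$. If $f\ge\lambda>0$ on $I_{h,x}$, then
\[
\chi_r(\psi_{h,x},f)\le C(h/\lambda)^{1/2}\,\vartheta(rh^2).
\]
\end{lemm}

\begin{proof}
Write $I$ and $\psi$ for $I_{h,x}$ and $\psi_{h,x}$. We may assume that $f=\1_I$, $\lambda=1$ and $r\ge1$. Since $|\psi|\le C\1_I$, we always have $\chi_r^2\le Ch$. It remains to treat $rh^2\le c$, with $c$ small.

Define $a_*\in I$ by $\log(1-a_*)=h^{-1}\int_I\log(1-a)\,da$. On $S_0$, $\log a$ is a smooth function of $\log(1-a)$, so $h^{-1}\int_I\log a\,da\ge\log a_*-Ch^2$. By Jensen's inequality, for all $y$,
\[
\int_Ig_a(r,y)\,da\ge he^{-Crh^2}g_{a_*}(r,y)\ge ch\,g_{a_*}(r,y).
\]
Put $\rho_*=\rho(a_*)$ and $z(a)=(\rho(a)-\rho_*)/\sqrt{\rho_*(1+\rho_*)}$, so that $|z|\le Ch$ on $I$. Summing the negative binomial series gives, for $a,b\in I$,
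\[
\sum_y\frac{g_a(r,y)g_b(r,y)}{g_{a_*}(r,y)}=\Big[\frac{a_*}{ab}\Big(1-\frac{(1-a)(1-b)}{1-a_*}\Big)\Big]^{-r}=\big(1-z(a)z(b)\big)^{-r}.
\]
Expand the right side in powers of $z(a)z(b)$ and integrate against $\psi(a)\psi(b)$. The terms of order less than $m$ vanish by \eqref{eq:orth}. Since $\binom{r+i-1}i\le r^i$,
\[
\chi_r^2\le\frac Ch\sum_{i\ge m}\binom{r+i-1}i\Big(\int z^i\psi\Big)^2\le Ch\sum_{i\ge m}(Crh^2)^i\le Ch(rh^2)^m.\qedhere
\]
\end{proof}

Since $m/2>\kappa$ and $R_k\le Z_{k-1}+1$, Proposition~\ref{pr:Z}(i) gives, for every member of the class,
\begin{equation}\label{eq:theta}
\E\vartheta(R_kh^2)=\int_0^1\P(R_k>s^{2/m}h^{-2})\,ds\le Ch^{2\kappa}.
\end{equation}
In case (M), the same bound holds conditionally on $a_{k-1}$. Note also that $\vartheta^2\le\vartheta$.

In an i.i.d.\ environment with density $f$, the sequence $(Z_k)$ is a Markov chain with transitions $\int g_a(R_k,\cdot)f(a)\,da$. Suppose that $\P_i$ and the reference law come from densities $f_i$ and $f_*$. The chain rule, and the bound of the Kullback--Leibler divergence by the $\chi^2$ divergence, give
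\begin{equation}\label{eq:KL}
\mathrm{KL}_i\le\sum_{k=1}^{C_*n}\E_i\,\chi_{R_k}(f_i-f_*,f_*)^2 .
\end{equation}
Below, $\eps>0$ is a small constant chosen last. The constants $c$ and $C$ do not depend on it.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th:markov} and~\ref{th:dens}]
Let $h=(\log n/n)^{1/(2\beta+2\kappa+d)}$ and $\delta=\eps h^\beta=\eps r_n(d)$. Choose $x_0,\dots,x_N$, with $N\asymp1/h$, such that the intervals $I_{h,x_i}\subset S_0$ are disjoint. Write $\psi_i=\psi_{h,x_i}$. By Lemma~\ref{le:fano}, it suffices to find $N$ members of the class with targets at mutual distance at least $c\delta$ and with $\mathrm{KL}_i\le C\eps^2\log n$.

\emph{The targets $f$ and $\mu$ ($d=1$).} Take the i.i.d.\ environments with densities $f_i=f_0+\delta\psi_i$, and $f_*=f_0$. In case (M), this means $q_i(a,b)=f_i(b)$. By \eqref{eq:orth} and \eqref{eq:size}, these laws belong to the class and their densities are $\delta$-separated. By \eqref{eq:KL}, Lemma~\ref{le:chi} and \eqref{eq:theta},
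\[
\mathrm{KL}_i\le Cn\delta^2h^{1+2\kappa}=C\eps^2\log n .
\]

\emph{The target $q$ ($d=2$).} For $1\le i\le N$, take
\[
q_i(a,b)=f_0(b)+\delta\,\frac{\psi_i(a)\psi_0(b)}{f_0(a)} .
\]
By \eqref{eq:orth}, $q_i$ is a transition density with invariant density $f_0$. It has exponent $\kappa$, with $H=1$ if $\kappa>0$. By \eqref{eq:size}, the $q_i$ belong to $\mathcal Q$ and are $c\delta$-separated. The reversed density is $p_i(a,b)=f_0(b)+\delta\psi_0(a)\psi_i(b)/f_0(a)$. Since $\psi_0\psi_i=0$,
\begin{equation}\label{eq:two}
p_i(a,b)p_i(b,a')-f_0(b)f_0(a')=\delta\,\frac{\psi_0(a)}{f_0(a)}f_0(a')\,\psi_i(b)+\delta\,\psi_i(a')\,\psi_0(b).
\end{equation}
Both terms oscillate in the middle variable $b$. We can therefore afford to reveal the environment at every second site.

Take as reference the i.i.d.\ environment with density $f_0$, and add the variables $a_k$, for even $k\le C_*n$, to the observation. This can only increase the divergence, and $a_0$ has the same law under all hypotheses. For even $k$, given the enlarged observation up to index $k$, the triple $(Z_{k+1},a_{k+2},Z_{k+2})$ has density
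\[
(y,a',y')\longmapsto\Big(\int_Sp_i(a_k,b)p_i(b,a')g_b(R_{k+1},y)\,db\Big)\,g_{a'}\big(y+\1\{k+2\le n\},y'\big).
\]
The last factor is the same under all hypotheses. By \eqref{eq:two} and Lemma~\ref{le:chi}, the $\chi^2$ divergence of this law from the corresponding reference law is at most
\begin{multline*}
2\delta^2\frac{\psi_0(a_k)^2}{f_0(a_k)^2}\chi_{R_{k+1}}(\psi_i,f_0)^2+2\delta^2\Big(\int\frac{\psi_i^2}{f_0}\Big)\chi_{R_{k+1}}(\psi_0,f_0)^2\\
\le C\delta^2h\,\big(\1\{a_k\in I_{h,x_0}\}+h\big)\,\vartheta(R_{k+1}h^2).
\end{multline*}
By the conditional form of \eqref{eq:theta}, its expectation under $\P_i$ is at most $C\delta^2h^{2+2\kappa}$. The chain rule gives $\mathrm{KL}_i\le Cn\delta^2h^{2+2\kappa}=C\eps^2\log n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:cdf}]
\emph{The case $2\kappa<\alpha$.} Fix $h$, $x$ and $N=\lceil e^{4/\eta}\rceil$. Take $f_*=f_0$ and $f_i=f_0+i\eps n^{-1/2}\psi_{h,x}$ for $1\le i\le N$. The distribution functions are $c\eps n^{-1/2}$-separated, and $\mathrm{KL}_i\le C\eps^2N^2$ by \eqref{eq:KL} and Lemma~\ref{le:chi}. Lemma~\ref{le:fano} applies for small $\eps$.

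\emph{The case $2\kappa\ge\alpha$.} We choose a set of scales $\mathcal H$ and an amplitude $\delta$ as follows.
\begin{itemize}
\item If $2\kappa>\alpha$, then $\mathcal H$ consists of the single scale $h=(\log n/n)^{1/(2\gamma+2\kappa-\alpha)}$, and $\delta=h^\gamma$.
\item If $2\kappa=\alpha$, then $\mathcal H$ consists of the powers of $1/2$ in $[n^{-1/(4\gamma)},n^{-1/(8\gamma)}]$, and $\delta=n^{-1/2}$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:scales}
\delta|\mathcal H|\asymp v_n,\qquad\delta\sum_{h\in\mathcal H}h^{-\gamma}\le C,\qquad n\delta^2\sum_{h\in\mathcal H}h^{2\kappa-\alpha}\le C\log n .
\end{equation}
Put $\bar h=\max\mathcal H$ and $N=\lfloor\bar h^{-\alpha/2}\rfloor$, so that $\log N\ge c\log n$. Let $x_1,\dots,x_N$ be equally spaced in the middle third of $S_0$. For large $n$, the intervals $I_{\bar h,x_i}$ are disjoint.

We first build a reference density $f_*$ with
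\begin{equation}\label{eq:fstar}
f_*\ge ch^{\alpha-1}\quad\text{on }I_{h,x_i},\qquad h\in\mathcal H,\ i\le N .
\end{equation}
If $\gamma\ge1$, take $f_*=f_0$. If $\gamma<1$, take
\[
f_*=f_0+\zeta-(c_1+c_2\rho^\kappa)\1_{S_0},\qquad\zeta=\sum_{i\le N}\sum_{h\in\mathcal H}h^{\gamma-1}\1_{I_{h,x_i}},
\]
where $c_1$ and $c_2$ are determined by $\int f_*=\int\rho^\kappa f_*=1$. This linear system is invertible because $\kappa>0$. Moreover $|c_1|+|c_2|\le C\int\zeta\le CN\bar h^\gamma\to0$, so $f_*\ge\zeta$ for large $n$. The part of $\zeta$ attached to $x_i$ is at most $C|a-x_i|^{\gamma-1}$. An interval of length $l\le1$ meets at most $2+ClN$ of these parts, so the integral of $\zeta$ over it is at most $C(2+lN)\min(l,\bar h)^\gamma\le Cl^\gamma$. The distribution function of $f_*$ thus has bounded $C^\gamma$ norm.

Now put
\[
f_i=f_*+\eps\delta\sum_{h\in\mathcal H}h^{-1}\psi_{h,x_i}.
\]
By \eqref{eq:scales}, the perturbation is bounded in absolute value by $C\eps\1_{S_0}$ if $\gamma\ge1$, and by $C\eps\zeta$ if $\gamma<1$. Hence $f_i\ge0$. By \eqref{eq:orth}, \eqref{eq:size} and \eqref{eq:scales}, $f_i$ defines a member of $\mathcal I$. For $i\ne i'$, the distribution functions of $f_i$ and $f_{i'}$ differ at $x_i$ by at least $\eps\delta|\mathcal H|/2\ge c\eps v_n$.

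By Lemma~\ref{le:chi}, \eqref{eq:fstar} and the triangle inequality,
\[
\chi_r(f_i-f_*,f_*)^2\le C\eps^2\delta^2\Big(\sum_{h\in\mathcal H}h^{-\alpha/2}\vartheta(rh^2)\Big)^2\le C\eps^2\delta^2\sum_{h\in\mathcal H}h^{-\alpha}\vartheta(rh^2).
\]
For the last inequality, we bound $\vartheta$ by $1$ at the larger scale of each pair and sum a geometric series. Finally, \eqref{eq:theta}, \eqref{eq:KL} and \eqref{eq:scales} give $\mathrm{KL}_i\le C\eps^2\log n$. For small $\eps$, Lemma~\ref{le:fano} completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Adelman, O. and Enriquez, N. (2004). Random walks in random environment: what a single trajectory tells. \emph{Israel J. Math.} 142.
\item Alili, S. (1999). Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.} 36.
\item Andreoletti, P., Loukianova, D. and Matias, C. (2015). Hidden Markov model for parameter estimation of a random walk in a Markov environment. \emph{ESAIM Probab. Stat.} 19. arXiv:1407.4905.
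\item Baldazzi, V., Cocco, S., Marinari, E. and Monasson, R. (2006). Inference of DNA sequences from mechanical unzipping: an ideal-case study. \emph{Phys. Rev. Lett.} 96.
\item Comets, F., Falconnet, M., Loukianov, O., Loukianova, D. and Matias, C. (2014). Maximum likelihood estimator consistency for a ballistic random walk in a parametric random environment. \emph{Stochastic Process. Appl.} 124.
\item Comets, F., Falconnet, M., Loukianov, O. and Loukianova, D. (2016). Maximum likelihood estimator consistency for recurrent random walk in a parametric random environment with finite support. \emph{Stochastic Process. Appl.} 126.
\item Dattner, I., Goldenshluger, A. and Juditsky, A. (2011). On deconvolution of distribution functions. \emph{Ann. Statist.} 39.
\item Diel, R. and Lerasle, M. (2018). Non parametric estimation for random walks in random environment. \emph{Stochastic Process. Appl.} 128. arXiv:1606.03848.
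\item Falconnet, M., Gloter, A. and Loukianova, D. (2014). Maximum likelihood estimation in the context of a sub-ballistic random walk in a parametric random environment. \emph{Math. Methods Statist.} 23.
\item Falconnet, M., Loukianova, D. and Matias, C. (2014). Asymptotic normality and efficiency of the maximum likelihood estimator for the parameter of a ballistic random walk in a random environment. \emph{Math. Methods Statist.} 23.
\item Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \emph{Ann. Statist.} 19.
\item Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3.
\item Giles, M. B. (2008). Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56.
\item Goldenshluger, A. and Lepski, O. (2008). Universal pointwise selection rule in multivariate function estimation. \emph{Bernoulli} 14.
\item Havet, A., Lerasle, M. and Moulines, \'E. (2019). Density estimation for RWRE. \emph{Math. Methods Statist.} 28. arXiv:1806.05839.
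\item Kesten, H., Kozlov, M. V. and Spitzer, F. (1975). A limit law for random walk in a random environment. \emph{Compositio Math.} 30.
\item Lacour, C. (2008). Nonparametric estimation of the stationary density and the transition density of a Markov chain. \emph{Stochastic Process. Appl.} 118.
\item Lee, J. and Kennedy, E. H. (2026). Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.
\item Lorden, G. (1970). On excess over the boundary. \emph{Ann. Math. Statist.} 41.
\item Mayer-Wolf, E., Roitershtein, A. and Zeitouni, O. (2004). Limit theorems for one-dimensional transient random walks in Markov environments. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40.
\item Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.
\item Solomon, F. (1975). Random walks in a random environment. \emph{Ann. Probab.} 3.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
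\end{list}

\end{document}
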